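\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Typical sections of subspaces of $L_p$ are nearly minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in(0,2)$ and $1\leq k<n$. We prove that the unit ball of every $n$-dimensional subspace of $L_p$ has a linear image $K$ such that every $k$-dimensional subspace $E$ satisfies
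$$|K\cap E|\geq\sqrt{\frac p2}\int_{G_{n,k}}|K\cap F|\diff F.$$
Up to a factor depending only on $p$, this position also makes the smallest section as large as possible. The ball $B_p^n$ needs no change of position. Hence the volume of its smallest $k$-dimensional section is determined within a factor of $\sqrt{2/p}$ for all $n$ and $k$, and it is attained within this factor by random subspaces. The proof rests on a Jensen inequality for covariance matrices of Gaussian mixtures, valid for functions which are concave only in semidefinite directions. We also show that for $q\in(2,\infty)$, no orthogonal projection of $B_q^n$ has volume larger than $q/2$ times the average.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(\R^n,\|\cdot\|)$ be a quasi-normed space with unit ball $B_X$, and let $G_{n,k}$ be the Grassmannian of $k$-dimensional subspaces of $\R^n$ with its Haar probability measure. We write $|\cdot|$ for Lebesgue measure in the appropriate dimension and $\sigma$ for the uniform probability measure on $S^{n-1}$. The average volume of the $k$-dimensional sections of $K=B_X$ is
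\begin{equation}\label{eq:average}
A_k(K)\eqdef\int_{G_{n,k}}|K\cap F|\diff F=|B_2^k|\int_{S^{n-1}}\|\theta\|^{-k}\diff\sigma(\theta).
\end{equation}
This paper concerns the smallest sections of $K$ when $X$ is isometric to a subspace of $L_p$, $p\in(0,2)$.

The model case is the unit ball $B_p^n$ of $\ell_p^n$. Its largest sections of every dimension are the coordinate ones, by work of Meyer and Pajor \cite{MP88} for $p\geq1$ and Caetano \cite{Cae92} for $p<1$. Much less is known about the smallest ones. The minimal hyperplane section is orthogonal to $(1,\ldots,1)$, as shown in \cite{MP88} for $p=1$ and by Koldobsky \cite{Kol98} for all $p\in(0,2)$. The minimal planar sections of $B_1^n$ are regular $2n$-gons; this is a result of Nazarov, presented in \cite{CNT22}. Eskenazis \cite{Esk18} extended Koldobsky's theorem to block hyperplane sections of $\ell_p$ powers of subspaces of $L_p$. He also recorded the long-standing problem of finding the minimal $k$-dimensional sections of $B_p^n$ for $k\leq n-2$, with an example showing that block diagonal subspaces are not the answer.

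Several neighbouring extremal problems have seen recent progress \cite{BE26,Iva26,Vu26}; see \cite{NT23} for a survey and \cite{ABC25} for further estimates. For the problem above, however, we are not aware of even a conjectural minimizer in general dimensions. The standard tools, based on the inradius or on the isotropic constant, locate the minimal volume only up to a factor exponential in $\min\{k,n-k\}$.

Our main result replaces this exponential factor by a constant, and it does so for all subspaces of $L_p$. The smallest section turns out to be comparable to the average one.

\begin{theorem}\label{thm:main}
Fix $p\in(0,2)$ and $1\leq k<n$, and let $X=(\R^n,\|\cdot\|)$ be isometric to a subspace of $L_p$. There is a volume preserving linear image $K$ of $B_X$ such that every $E\in G_{n,k}$ satisfies
\begin{equation}\label{eq:main1}
|K\cap E|\geq\sqrt{\frac p2}\,A_k(K).
\end{equation}
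Moreover, for every $E\in G_{n,k}$ and every $T\in SL_n$,
\begin{equation}\label{eq:main2}
|K\cap E|\geq\frac p{22}\,A_k(TK).
\end{equation}
\end{theorem}

We stress that these inequalities compare volumes, not volume radii. For $p=1$ the theorem applies to the polar of every zonoid, with constant $1/\sqrt2$ in \eqref{eq:main1}. By Markov's inequality, at least half of the sections of $K$ then have less than twice the minimal volume. Its largest sections may still be exponentially larger (see Section \ref{sec:4}).

For $p=1$, the two extreme values of $k$ are familiar up to the value of the constant. For $k=1$, inequality \eqref{eq:main1} compares the maximum of the norm on the sphere with its mean, which is the estimate behind the existence of Euclidean sections of proportional dimension \cite{FLM77}. For $k=n-1$ it follows from Hensley's theorem \cite{Hen80}. The question of how large the smallest section can be made by a change of position goes back to Vaaler \cite{Vaa79}. For subspaces of $L_p$, inequality \eqref{eq:main2} answers it up to a constant factor:
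$$\frac p{22}\max_{T\in SL_n}A_k(TB_X)\leq\max_{T\in SL_n}\min_{E\in G_{n,k}}|TB_X\cap E|\leq\max_{T\in SL_n}A_k(TB_X).$$

When $X$ has enough symmetries, its natural position works for all $k$ at once.

\begin{corollary}\label{cor:lp}
Fix $p\in(0,2)$ and let $K$ be the unit ball of an $n$-dimensional subspace of $L_p$. If the orthogonal maps preserving $K$ act irreducibly on $\R^n$, then \eqref{eq:main1} holds for all $1\leq k<n$ and $E\in G_{n,k}$. In the case of $B_p^n$, we have
\begin{equation}\label{eq:lp}
\mathsf m_p(n,k)\leq\min_{E\in G_{n,k}}|B_p^n\cap E|\leq A_k(B_p^n)\leq\sqrt{\frac2p}\,\mathsf m_p(n,k),
\end{equation}
where, for a standard Gaussian random variable $g$,
$$\mathsf m_p(n,k)\eqdef\frac{(2\pi)^{k/2}}{\Gamma(1+k/p)}\sqrt{\frac{n^n}{k^k(n-k)^{n-k}}}\ \max_{\lambda>0}\ \lambda^{k/p}\big(\E e^{-\lambda|g|^p}\big)^n.$$
\end{corollary}

Thus the problem from \cite{Esk18} is solved up to a factor of $\sqrt{2/p}$ in every dimension and codimension. We do not identify the exact minimizers. The corollary also applies to $\ell_p^n(\ell_q^m)$ for $p\leq q\leq2$ and to the complex $\ell_p^n$, with no restriction to block or complex subspaces.

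The dual problem asks for the largest projections of $B_q^n$ when $q>2$. For hyperplanes it was solved by Barthe and Naor \cite{BN02}, and the answer is again the diagonal. In arbitrary dimension we obtain the following.

\begin{theorem}\label{thm:proj}
Fix $q\in(2,\infty)$ and $1\leq k<n$. Every $E\in G_{n,k}$ satisfies
\begin{equation}\label{eq:proj}
\big|\Proj_EB_q^n\big|\leq\frac q2\int_{G_{n,k}}\big|\Proj_FB_q^n\big|\diff F.
\end{equation}
\end{theorem}

As in \cite{ENT18,Esk18,NT20}, we start by writing $e^{-\|x\|^p}$ as a mixture of Gaussian functions, so that the volume of a section becomes a negative moment of a random determinant. We then reweight the mixture by a Gaussian factor, in a position analogous to Bobkov's maximal Gaussian measure position \cite{Bob11}. The resulting lower bound has the form of the mean field approximations of statistical physics (compare \cite{OW05}).

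The difficulty is that the logarithm of the relevant determinant is neither convex nor concave. It is concave only in semidefinite directions. The main new step, Lemma \ref{lem:jensen}, shows that this is enough for Jensen's inequality, because the random covariance matrix is the endpoint of a martingale which moves along chains in the positive semidefinite order. That lemma uses the log-supermodularity of the mixing law, which also underlies the correlation inequality for stable vectors in \cite{ENT18}.

Section \ref{sec:2} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:lp}. Theorem \ref{thm:proj} is proved in Section \ref{sec:3}. Section \ref{sec:4} discusses sharpness and open problems.

\section{Proof of Theorem \ref{thm:main}}\label{sec:2}

Throughout, $G$ is a standard Gaussian vector in $\R^n$ with law $\gamma_n$, and $\preceq$ is the positive semidefinite order. We write $P_E$ for the orthogonal projection onto $E$, and $M|_E$ for the restriction to $E$ of the quadratic form given by a symmetric matrix $M$. We set
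$$c\eqdef\frac kn\qquad\text{and}\qquad\tau^2\eqdef\frac{k(n-k)}n\geq\frac12.$$
Given a quasi-norm $\|\cdot\|$ and $u\in\R$, let
\begin{equation}\label{eq:Phi}
\Phi(u)\eqdef\E\exp\big(-e^{pu/2}\|G\|^p\big),\qquad\diff\nu_u(x)\eqdef\frac{\exp(-e^{pu/2}\|x\|^p)}{\Phi(u)}\diff\gamma_n(x),
\end{equation}
and let $C(u)$ be the covariance matrix of $\nu_u$. Theorem \ref{thm:main} will be deduced from the following statement, which holds in every position.

\begin{theorem}\label{thm:gauss}
Fix $p\in(0,2)$ and let $(\R^n,\|\cdot\|)$ be isometric to a subspace of $L_p$. For every $u\in\R$ we have $0\prec C(u)\preceq I$ and
\begin{equation}\label{eq:riccati}
\frac p2\,C(u)\big(I-C(u)\big)\preceq-C'(u)\preceq C(u)\big(I-C(u)\big).
\end{equation}
Furthermore, for every $E\in G_{n,k}$,
\begin{equation}\label{eq:section}
e^{ku/2}\Phi(u)\leq\sqrt{\big|\det(C(u)-P_E)\big|}\cdot\frac1{(2\pi)^{k/2}}\int_Ee^{-\|x\|^p}\diff x.
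\end{equation}
\end{theorem}

We first collect some formulas. Put $\Theta(u)\eqdef\frac{ku}2+\log\Phi(u)$. Substituting $x=e^{-u/2}y$ in the integral defining $\Phi$ and differentiating, we get
\begin{equation}\label{eq:Thetaprime}
\Theta'(u)=\frac12\big(k-n+\tr C(u)\big).
\end{equation}
For $a>0$ define
$$\mathcal I(a)\eqdef\frac{\mathrm B\big(\frac{ak}2,\frac{a(n-k)}2\big)}{\big(c^k(1-c)^{n-k}\big)^{a/2}}=\int_\R e^{a\Theta_0(v)}\diff v,\qquad\Theta_0(v)\eqdef\frac{kv}2-\frac n2\log(1-c+ce^v),$$
where $\mathrm B$ is the Beta function. The second equality is the substitution $\beta=ce^v/(1-c+ce^v)$. By Binet's formula, $\Gamma(x)=\sqrt{2\pi}x^{x-1/2}e^{-x+r(x)}$ with $r$ positive, decreasing and convex. Hence
$$\mathcal I(a)=\sqrt{\frac{4\pi}{a\tau^2}}\exp\Big(r\big(\tfrac{ak}2\big)+r\big(\tfrac{a(n-k)}2\big)-r\big(\tfrac{an}2\big)\Big).$$
The exponent is positive since $r$ is positive and decreasing, and it is nonincreasing in $a$ since $r'$ is increasing. Therefore
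\begin{equation}\label{eq:stirling}
\mathcal I(1)\geq\frac{\sqrt{4\pi}}\tau\qquad\text{and}\qquad\sqrt a\,\mathcal I(a)\leq\mathcal I(1)\quad\text{for }a\geq1.
\end{equation}
Next, for $x\neq0$,
\begin{equation}\label{eq:mellin}
\int_\R e^{ku/2}\exp\big(-e^{pu/2}\|x\|^p\big)\diff u=\frac2p\Gamma\Big(\frac kp\Big)\|x\|^{-k}.
\end{equation}
We integrate this against $\gamma_n$ and use \eqref{eq:average} together with $\E\|G\|_2^{-k}=2^{-k/2}\Gamma(\frac{n-k}2)/\Gamma(\frac n2)$. For the unit ball $K$ of $\|\cdot\|$, the result is
\begin{equation}\label{eq:meanformula}
A_k(K)=\frac\kappa{\mathcal I(1)}\int_\R e^{\Theta(u)}\diff u,\qquad\kappa\eqdef\frac{(2\pi)^{k/2}}{\Gamma(1+k/p)\sqrt{c^k(1-c)^{n-k}}}.
\end{equation}
We denote by $\varrho=e^\Theta/\int e^\Theta$ the corresponding probability density on $\R$.

\begin{lemma}\label{lem:position}
Let $\|\cdot\|$ be a continuous quasi-norm on $\R^n$ with unit ball $K$.
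\begin{itemize}
\item[(a)] The function $\Psi(A)=|\det A|^c\,\E e^{-\|AG\|^p}$ attains its maximum on $GL_n$. If the maximum is attained at $A=I$, then $C(0)=(1-c)I$.
\item[(b)] The function $T\mapsto A_k(TK)$ attains its maximum on $SL_n$. If the maximum is attained at $T=I$, then $\int C(u)\varrho(u)\diff u=(1-c)I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ have singular values $e^{t_1}\geq\cdots\geq e^{t_n}$. The quantity $\|x\|^p$ dominates a multiple of $\sum_i|x_i|^p$ in any orthonormal basis. Hence, for some $L$ independent of $A$,
$$\Psi(A)\leq\prod_{i=1}^n\omega(t_i),\qquad\omega(t)=\min\{e^{ct},Le^{(c-1)t}\}.$$
The function $\omega$ is bounded and decays exponentially at $\pm\infty$, so $\Psi$ attains its maximum. For $A\in SL_n$, formula \eqref{eq:meanformula} shows that $A_k(A^{-1}K)$ is a fixed multiple of $\int\Psi(e^{u/2}A)\diff u$. This is at most a constant times $\int\omega(t_1+\frac u2)\omega(t_n+\frac u2)\diff u$, which tends to $0$ as $t_1-t_n\to\infty$. So the maximum in (b) is attained as well.

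Let $f$ be either $e^{-\|\cdot\|^p}$ or $\|\cdot\|^{-k}$, and let $C_f$ be the covariance of the probability measure proportional to $f\diff\gamma_n$. A change of variables gives, for symmetric $H$,
$$\frac{\diff}{\diff\e}\Big|_{\e=0}\log\E f(e^{\e H}G)=\tr\big(H(C_f-I)\big).$$
The first choice of $f$ yields (a). For the second, maximality on $SL_n$ forces $C_f$ to be scalar, and $\tr C_f=n-k$ by integration in polar coordinates. By \eqref{eq:mellin}, $C_f=\int C(u)\varrho(u)\diff u$.
\end{proof}

\noindent{\it Theorem \ref{thm:gauss} implies Theorem \ref{thm:main}.} The assertions are invariant under dilations. By Lemma \ref{lem:position}(a), after replacing $\|\cdot\|$ by $\|A\cdot\|$, we may assume that $\Psi$ is maximal at the identity. Let $K$ be the unit ball, so that $C(0)=(1-c)I$. We claim that this last equality alone implies
\begin{equation}\label{eq:sandwich}
|K\cap E|\geq\kappa\Phi(0)\geq\sqrt{\frac p2}\,A_k(K)\qquad\text{for all }E\in G_{n,k}.
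\end{equation}
The first inequality is \eqref{eq:section} at $u=0$, because $|\det(C(0)-P_E)|=c^k(1-c)^{n-k}$ and $\int_Ee^{-\|x\|^p}\diff x=\Gamma(1+k/p)|K\cap E|$.

For the second, set $N(u)=C(u)^{-1}-I$. By \eqref{eq:riccati},
$$N'=-C^{-1}C'C^{-1}\succeq\frac p2N,$$
so $e^{-pu/2}N(u)$ is nondecreasing. As $N(0)=\frac c{1-c}I$, we obtain
$$C(u)\preceq\frac{1-c}{1-c+ce^{pu/2}}\,I\qquad\text{for }u\geq0,$$
and the reverse inequality for $u\leq0$. In view of \eqref{eq:Thetaprime}, this means that $\Theta'(u)\leq\Theta_0'(pu/2)$ for $u\geq0$ and $\Theta'(u)\geq\Theta_0'(pu/2)$ for $u\leq0$. Thus $\Theta(u)-\Theta(0)\leq\frac2p\Theta_0(pu/2)$ on $\R$. By \eqref{eq:meanformula} and \eqref{eq:stirling},
$$A_k(K)\leq\kappa\Phi(0)\cdot\frac2p\cdot\frac{\mathcal I(2/p)}{\mathcal I(1)}\leq\sqrt{\frac2p}\,\kappa\Phi(0).$$
This proves \eqref{eq:sandwich}, and with it \eqref{eq:main1}.

We turn to \eqref{eq:main2}. Write $\Phi_*=\max\Psi$, so that $|K\cap E|\geq\kappa\Phi_*$ for all $E$. Choose $T\in SL_n$ maximizing $A_k(TK)$. For the rest of this argument, $\Theta$, $C$ and $\varrho$ refer to the quasi-norm of $TK$. Since $e^{\Theta(u)}=\Psi(e^{u/2}T^{-1})\leq\Phi_*$, formula \eqref{eq:meanformula} gives
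\begin{equation}\label{eq:maxrho}
A_k(TK)\leq\frac{\kappa\Phi_*}{\mathcal I(1)\max\varrho}.
\end{equation}
It remains to bound $\max\varrho$ from below. Let $h=\Theta'$ and $m_j=\int|h|^j\varrho$. The function $h$ is bounded, and it is nonincreasing by \eqref{eq:riccati}. Hence $\varrho$ is log-concave, and the relation $\varrho'=h\varrho$ yields
\begin{equation}\label{eq:parts}
\int h\varrho=0,\qquad m_1=2\max\varrho,\qquad m_2=-\int h'\varrho,\qquad m_3=-2\int|h|h'\varrho.
\end{equation}
By the lower bound in \eqref{eq:riccati} and Lemma \ref{lem:position}(b),
$$m_2\geq\frac p4\int\tr(C-C^2)\varrho=\frac p4\Big(\tau^2-\frac12\iint\|C(u)-C(v)\|_{\mathrm{HS}}^2\,\varrho(u)\varrho(v)\diff u\diff v\Big).$$
Each difference $C(u)-C(v)$ is semidefinite, so its Hilbert--Schmidt norm is at most the absolute value of its trace, namely $2|h(u)-h(v)|$. It follows that $m_2\geq\frac p4(\tau^2-4m_2)$, whence $m_2\geq p\tau^2/12$.

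On the other hand, put $b=1-\frac1n\tr C$, so that $h=\frac n2(c-b)$. The upper bound in \eqref{eq:riccati} gives
$$-h'\leq\frac12\tr(C-C^2)\leq\frac n2b(1-b)\leq\frac{\tau^2}2+|h|.$$
By \eqref{eq:parts}, $m_3\leq\tau^2m_1+2m_2$. Cauchy--Schwarz now gives $m_2^2\leq m_1m_3\leq\tau^2m_1^2+2m_1m_2$, and so
$$\frac{m_2}{m_1}\leq1+\sqrt{1+\tau^2}\leq(\sqrt2+\sqrt3)\tau.$$
Combining these estimates with \eqref{eq:stirling}, we find
$$\mathcal I(1)\max\varrho\geq\frac{\sqrt\pi}\tau\,m_1\geq\frac{p\sqrt\pi}{12(\sqrt2+\sqrt3)}>\frac p{22}.$$
Together with \eqref{eq:maxrho}, this proves \eqref{eq:main2}. \hfill$\Box$

\medskip

\noindent{\it Theorem \ref{thm:gauss} implies Corollary \ref{cor:lp}.} By irreducibility, $C(u)$ is scalar for every $u$. It tends to $I$ as $u\to-\infty$. It tends to $0$ as $u\to\infty$, since $e^uC(u)$ then has a finite limit. A dilation of $K$ translates the variable $u$, so after a dilation $C(0)=(1-c)I$ and \eqref{eq:sandwich} applies.

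Since $\Theta$ is concave and $\Theta'(0)=0$, the middle term of \eqref{eq:sandwich} equals $\kappa\max e^\Theta$. In this form it scales under dilations like a $k$-dimensional volume, so we may undo the dilation. For $\ell_p^n$ and $\lambda=e^{pu/2}$ we have $e^{\Theta(u)}=\lambda^{k/p}(\E e^{-\lambda|g|^p})^n$, and \eqref{eq:lp} follows. \hfill$\Box$

\medskip

It remains to prove Theorem \ref{thm:gauss}. By rescaling the quasi-norm, it suffices to treat $u=0$. Recall that $\|x\|^p=\int_{S^{n-1}}|\langle x,a\rangle|^p\diff\mu(a)$ for a finite measure $\mu$ (see \cite[Lemma~6.4]{Kol05}). Approximating $\mu$ by finitely supported measures approximates $\|\cdot\|^p$ uniformly on the sphere. All the quantities in the theorem pass to the limit by dominated convergence, including
\begin{equation}\label{eq:Cprime}
-\langle C'(0)e,e\rangle=\frac p2\Cov_{\nu_0}\big(\|x\|^p,\langle x,e\rangle^2\big),\qquad e\in\R^n.
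\end{equation}
Also, $C(0)\succ0$ is automatic because $\nu_0$ has a density. We may therefore assume that
$$\|x\|^p=\sum_{j=1}^N|\langle x,a_j\rangle|^p$$
for nonzero vectors $a_1,\ldots,a_N$ which span $\R^n$.

By Bernstein's theorem, there is a probability measure $\eta$ on $(0,\infty)$ such that
\begin{equation}\label{eq:stable}
e^{-|y|^p}=\int e^{-sy^2/2}\diff\eta(s),\qquad p|y|^{p-2}e^{-|y|^p}=\int se^{-sy^2/2}\diff\eta(s)\quad(y\neq0),
\end{equation}
the second identity being the derivative of the first. For $s\in(0,\infty)^N$, put
$$M(s)=\sum_{j=1}^Ns_j\,a_j\otimes a_j,\qquad\Sigma(s)=(I+M(s))^{-1},\qquad w(s)=\det\Sigma(s)^{1/2}.$$
Then $0\prec\Sigma\prec I$ and $\Phi(0)=\int w\diff\eta^{\otimes N}$. From now on, $(s,x)$ is a random pair with law
\begin{equation}\label{eq:joint}
\frac1{\Phi(0)}\,e^{-\langle M(s)x,x\rangle/2}\diff\eta^{\otimes N}(s)\diff\gamma_n(x).
\end{equation}
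Thus $x$ has law $\nu_0$, and $s$ has density $w/\Phi(0)$ with respect to $\eta^{\otimes N}$. Given $s$, the vector $x$ is a centered Gaussian with covariance $\Sigma(s)$. In particular $C(0)=\E\Sigma\preceq I$.

We use the FKG inequality in the following form \cite{FKG71,KR80}. Suppose that a probability measure on $(0,\infty)^N$ has a positive density, with respect to a product measure, whose logarithm is supermodular. Then any two bounded coordinatewise nonincreasing functions have nonnegative covariance. This applies to the law of $s$, since for $i\neq j$
$$\partial_{s_i}\partial_{s_j}\log w=\frac12\langle\Sigma a_i,a_j\rangle^2\geq0.$$
For the same reason, it applies to the conditional laws obtained by fixing some coordinates. Note also that $\Sigma(s)$ is nonincreasing in each $s_j$ for the order $\preceq$.

\begin{lemma}\label{lem:jensen}
Let $\psi$ be a continuous function on the set of symmetric matrices $S$ with $0\preceq S\preceq I$. Suppose that $\psi$ is concave on every segment $[S_0,S_1]$ with $S_0\preceq S_1$. Then $\E\psi(\Sigma)\leq\psi(\E\Sigma)$.
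\end{lemma}

\begin{proof}
First consider a random matrix $Y$ taking finitely many values $S_1\preceq\cdots\preceq S_r$ in the domain of $\psi$. We claim that
\begin{equation}\label{eq:chain}
\E\psi(Y)\leq\psi(\E Y).
\end{equation}
Indeed, $\E[Y\mid Y\neq S_r]\preceq S_r$, so $\psi$ is concave on the segment joining these two matrices, and \eqref{eq:chain} follows by induction on $r$.

Next let $Y$ be a monotone function of a real random variable $t$. The conditional means of $Y$ on the cells of a finite partition of $\R$ into intervals form a chain. Refining the partition and using martingale convergence and the boundedness of $\psi$, we see that \eqref{eq:chain} holds for $Y$ too.

Now let $Y_j=\E[\Sigma\mid s_1,\ldots,s_j]$. We show that $Y_j$ is nonincreasing in $s_j$. Fix $s_1,\ldots,s_{j-1}$ and $t<t'$, and write $z=(s_{j+1},\ldots,s_N)$. The conditional law of $z$ given $s_j=t'$ has a density with respect to its conditional law given $s_j=t$. This density is proportional to
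$$\frac{w(s_1,\ldots,s_{j-1},t',z)}{w(s_1,\ldots,s_{j-1},t,z)}=\big(1+(t'-t)\langle\Sigma(s_1,\ldots,s_{j-1},t,z)a_j,a_j\rangle\big)^{-1/2},$$
which is bounded and nondecreasing in $z$. By the FKG inequality, for every $e\in\R^n$ the nonincreasing function $z\mapsto\langle\Sigma(s_1,\ldots,s_{j-1},t,z)e,e\rangle$ has no larger mean under the first law than under the second. Replacing $t$ by $t'$ in this function can only decrease it. This proves the monotonicity of $Y_j$.

We may therefore apply \eqref{eq:chain} conditionally on $s_1,\ldots,s_{j-1}$, which gives $\E\psi(Y_j)\leq\E\psi(Y_{j-1})$. As $Y_N=\Sigma$ and $Y_0=\E\Sigma$, the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:gauss}.} We begin with \eqref{eq:section}. Write $P=P_E$ and $C=C(0)$. The matrix $(\Sigma-P)(I+M)=I-P-PM$ is block triangular with respect to $E\oplus E^\perp$. Hence $|\det(\Sigma-P)|=\det(M|_E)\det\Sigma$, and by \eqref{eq:stable},
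\begin{equation}\label{eq:negmoment}
\frac1{(2\pi)^{k/2}}\int_Ee^{-\|x\|^p}\diff x=\int\det(M|_E)^{-1/2}\diff\eta^{\otimes N}=\Phi(0)\,\E|\det(\Sigma-P)|^{-1/2}.
\end{equation}
Let $J=I-2P$. For $\e>0$ and $0\preceq S\preceq I$, put
$$\psi_\e(S)=\log|\det(S-P+\e J)|=\log\big|\det\big(J(S-P)+\e I\big)\big|.$$
The symmetric part of $J(S-P)$ is $P(I-S)P+(I-P)S(I-P)\succeq0$, so the eigenvalues of $J(S-P)$ have nonnegative real parts. Consequently $\psi_\e$ is finite and continuous, and $\psi_\e(S)\geq\log|\det(S-P)|$.

Let $W$ be the inverse of the symmetric matrix $S-P+\e J$. The second derivative of $\psi_\e$ at $S$ in a direction $D\succeq0$ equals
$$-\tr(WDWD)=-\big\|D^{1/2}WD^{1/2}\big\|_{\mathrm{HS}}^2\leq0.$$
Lemma \ref{lem:jensen} and the convexity of the exponential now give
$$\E|\det(\Sigma-P)|^{-1/2}\geq\exp\big(-\tfrac12\E\psi_\e(\Sigma)\big)\geq\exp\big(-\tfrac12\psi_\e(C)\big).$$
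Letting $\e\to0$ and using \eqref{eq:negmoment}, we obtain \eqref{eq:section}.

To prove \eqref{eq:riccati}, fix $e\in\R^n$ and set
$$\mathsf D=-\langle C'(0)e,e\rangle,\quad\mathsf U=\langle(C-C^2)e,e\rangle,\quad\mathsf T=\E\langle(\Sigma-\Sigma^2)e,e\rangle,\quad\mathsf R=\Cov\big(\langle\Sigma e,e\rangle,\tr\Sigma\big).$$
We need to show that $\frac p2\mathsf U\leq\mathsf D\leq\mathsf U$, and we do so through three relations.

First, passing from $\nu_0$ to $\nu_u$ replaces $M$ by $e^uM$. At $u=0$, the derivative of $\Sigma$ is $-(\Sigma-\Sigma^2)$ and that of $\log w$ is $\frac12(\tr\Sigma-n)$. Therefore
\begin{equation}\label{eq:one}
\mathsf D=\mathsf T-\tfrac12\mathsf R.
\end{equation}

Second, the quadratic function $\psi(S)=\|Se\|_2^2-\langle Se,e\rangle\tr S$ is nonpositive at every $D\succeq0$, so it is concave in semidefinite directions. Since $\mathsf U-\mathsf T=\E\|\Sigma e\|_2^2-\|Ce\|_2^2$, Lemma \ref{lem:jensen} gives
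\begin{equation}\label{eq:two}
0\leq\mathsf U-\mathsf T\leq\mathsf R.
\end{equation}

Third, we claim that
\begin{equation}\label{eq:three}
\mathsf D\geq\frac{3p}{2(1+p)}\,\mathsf T.
\end{equation}
Put $y_j=\langle x,a_j\rangle$ and $\alpha_j=\langle\Sigma a_j,e\rangle/\langle\Sigma a_j,a_j\rangle$. Given $s$, the variable $\langle x,e\rangle-\alpha_jy_j$ is a centered Gaussian independent of $y_j$. Using $\E|g|^{p+2}=(1+p)\E|g|^p$, we get
$$\Cov\big(|y_j|^p,\langle x,e\rangle^2\,\big|\,s\big)=\frac p{1+p}\,\alpha_j^2\,\E\big[|y_j|^{p+2}\,\big|\,s\big].$$
The conditional means of $|y_j|^p$ and of $\langle x,e\rangle^2$ are bounded nonincreasing functions of $s$, so their covariance is nonnegative by the FKG inequality. Hence
\begin{equation}\label{eq:covj}
\Cov\big(|y_j|^p,\langle x,e\rangle^2\big)\geq\frac p{1+p}\,\E\big[\alpha_j^2|y_j|^{p+2}\big].
\end{equation}
By the Sherman--Morrison formula, changing $s_j$ multiplies the vector $\Sigma a_j$ by a scalar. So $\alpha_j$ does not depend on $s_j$. Moreover, \eqref{eq:stable} and \eqref{eq:joint} show that $\E[s_j\mid x,(s_i)_{i\neq j}]=p|y_j|^{p-2}$. Therefore
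$$p\,\E\big[\alpha_j^2|y_j|^{p+2}\big]=\E\big[\alpha_j^2s_jy_j^4\big]=3\,\E\big[s_j\langle\Sigma a_j,e\rangle^2\big],$$
where in the last step we conditioned on $s$. Since $\Sigma M\Sigma=\Sigma-\Sigma^2$, the right hand sides sum over $j$ to $3\mathsf T$. Summing \eqref{eq:covj} over $j$ and recalling \eqref{eq:Cprime}, we obtain \eqref{eq:three}.

By \eqref{eq:one} and \eqref{eq:two}, we have $\mathsf D\leq\mathsf T\leq\mathsf U$. Using \eqref{eq:three} as well,
$$\mathsf U\leq\mathsf T+\mathsf R=3\mathsf T-2\mathsf D\leq\Big(\frac{2(1+p)}p-2\Big)\mathsf D=\frac2p\,\mathsf D.$$
This proves \eqref{eq:riccati}. \hfill$\Box$

\section{Proof of Theorem \ref{thm:proj}}\label{sec:3}

Let $p=q/(q-1)\in(1,2)$. In this section $s_1,\ldots,s_n$ are independent with the law $\eta$ from \eqref{eq:stable}, and $M=\mathrm{diag}(s_1,\ldots,s_n)$. For $E\in G_{n,k}$, let $\xi_S(E)$ be the Pl\"ucker coordinates of a unit $k$-vector spanning $E$, indexed by the $k$-element subsets $S$ of $\{1,\ldots,n\}$. The Cauchy--Binet formula reads
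\begin{equation}\label{eq:CB}
\det(M|_E)=\sum_S\xi_S(E)^2\prod_{i\in S}s_i,\qquad\sum_S\xi_S(E)^2=1.
\end{equation}
The following lemma is a version in arbitrary codimension of the Gaussian mixture form of the Barthe--Naor formula \cite{BN02,ENT18}.

\begin{lemma}\label{lem:projformula}
For every $E\in G_{n,k}$,
$$p^k\,\Gamma(1+k/q)\,\big|\Proj_EB_q^n\big|=(p-1)^k(2\pi)^{k/2}\,\E\det(M|_E)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $V$ be the restriction of $\|\cdot\|_p^p$ to $E$, and let $\|\cdot\|_*$ be the norm on $E$ with unit ball $\Proj_EB_q^n=(B_p^n\cap E)^\circ$. The gradient $\nabla V$ is a homeomorphism of $E$, and $V(x)=(\|\nabla V(x)\|_*/p)^q$. The coordinate hyperplanes cut $E$ into finitely many relatively open cones, on each of which $\nabla V$ is smooth. In particular the lower dimensional cones have null images. The change of variables $y=\nabla V(x)$ therefore gives
$$p^k\,\Gamma(1+k/q)\,\big|\Proj_EB_q^n\big|=\int_Ee^{-V}\det\nabla^2V=(p-1)^k\sum_S\xi_S(E)^2\int_Ee^{-\|x\|_p^p}\prod_{i\in S}p|x_i|^{p-2}\diff x,$$
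where terms with $\xi_S(E)=0$ are omitted. By \eqref{eq:stable} and \eqref{eq:CB}, the last sum equals
$$\E\Big[\det(M|_E)\int_Ee^{-\langle Mx,x\rangle/2}\diff x\Big]=(2\pi)^{k/2}\,\E\det(M|_E)^{1/2}.\qedhere$$
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:proj}.} By Lemma \ref{lem:projformula}, it suffices to compare $Y(E)=\E\det(M|_E)^{1/2}$ with its average. For $u\in\R$, put
$$\beta_i=\frac{e^us_i}{1+e^us_i},\qquad\phi(u)=\E\sqrt{1+e^us_1}.$$
Let $\E_u$ be the expectation under which the $s_i$ are independent with density $\sqrt{1+e^us}/\phi(u)$ with respect to $\eta$, and let $b=b(u)=\E_u\beta_1$. With $\lambda=e^{pu/2}$, integrating \eqref{eq:stable} against a Gaussian gives
$$(1-b)\phi=\E e^{-\lambda|g|^p},\qquad b\phi=p\lambda\,\E\big[|g|^{p-2}e^{-\lambda|g|^p}\big].$$
Both are finite since $p>1$, so $\phi$ is finite too.

Thus $b/(1-b)$ is $p\lambda$ times the mean of $|g|^{p-2}$ under the weight $e^{-\lambda|g|^p}$. This mean is nondecreasing in $\lambda$, because $|g|^{p-2}$ and $|g|^p$ are oppositely monotone in $|g|$. Hence $b'\geq\frac p2b(1-b)$, and $b$ maps $\R$ onto $(0,1)$. Direct differentiation gives $b'=b(1-b)-\frac12\Var_u\beta_1$. Therefore
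\begin{equation}\label{eq:betabeta}
\E_u\big[\beta_1(1-\beta_1)\big]=2b'-b(1-b)\geq\Big(2-\frac2p\Big)b'=\frac2q\,b'.
\end{equation}
By \eqref{eq:CB}, Jensen's inequality and independence, for every $u\in\R$,
\begin{equation}\label{eq:Yupper}
\begin{split}
Y(E)&=e^{-ku/2}\phi^n\,\E_u\Big(\sum_S\xi_S(E)^2\prod_{i\in S}\beta_i\prod_{i\notin S}(1-\beta_i)\Big)^{1/2}\\
&\leq e^{-ku/2}\phi^n\,b^{k/2}(1-b)^{(n-k)/2}.
\end{split}
\end{equation}

We now compute the average of $Y$ (see also \cite{KMP26} on the intrinsic volumes of $\ell_p$ balls). The quantity $\det(M|_F)^{-1/2}$ is the mean of $\langle M\theta,\theta\rangle^{-k/2}$ over the unit sphere of $F$. Moreover, if $F$ is uniform among the subspaces containing a unit vector $\theta$, then the mean of $\xi_S(F)^2$ is $\binom{n-1}{k-1}^{-1}\sum_{i\in S}\theta_i^2$. To see this, write the $k$-vector of $F$ as $\theta\wedge\xi'$. Then $\xi'$ is isotropic in $\Lambda^{k-1}(\theta^\perp)$, and the contraction of $e_S$ with $\theta$ has squared norm $\sum_{i\in S}\theta_i^2$. Consequently,
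\begin{equation}\label{eq:flag}
\int_{G_{n,k}}\det(M|_F)^{1/2}\diff F=\binom{n-1}{k-1}^{-1}\sum_S\Big(\prod_{l\in S}s_l\Big)\sum_{i\in S}\int_{S^{n-1}}\theta_i^2\langle M\theta,\theta\rangle^{-k/2}\diff\sigma(\theta).
\end{equation}
Write $\mathrm B=\mathrm B(\frac k2,\frac{n-k}2)$. We evaluate $\int_\R e^{ku/2}\,\E[G_i^2e^{-e^u\langle MG,G\rangle/2}]\diff u$ for fixed $M$ in both orders of integration, which gives
$$\int_{S^{n-1}}\theta_i^2\langle M\theta,\theta\rangle^{-k/2}\diff\sigma(\theta)=\frac1{(n-k)\mathrm B}\int_\R e^{ku/2}(1-\beta_i)\prod_{l=1}^n(1+e^us_l)^{-1/2}\diff u.$$
Substituting this into \eqref{eq:flag} and taking expectations, we obtain
$$\int_{G_{n,k}}Y(F)\diff F=\frac n{(n-k)\mathrm B}\int_\R e^{-ku/2}\phi^n\,b^{k-1}(1-b)^{n-k}\,\E_u\big[\beta_1(1-\beta_1)\big]\diff u.$$
Finally, \eqref{eq:Yupper} and \eqref{eq:betabeta} show that the right hand side is at least
$$\frac2q\,Y(E)\cdot\frac n{(n-k)\mathrm B}\int_0^1b^{\frac k2-1}(1-b)^{\frac{n-k}2}\diff b=\frac2q\,Y(E).$$
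This proves \eqref{eq:proj}. \hfill$\Box$

\section{Concluding remarks}\label{sec:4}

\subsection*{1} The constant in \eqref{eq:main1} is close to optimal for $p=1$. The shortest central chord of $B_1^n$ has length $2/\sqrt n$, and its ratio to the average chord tends to $\sqrt{2/\pi}=0.797\ldots$ as $n\to\infty$. Our bound is $0.707\ldots$

Elongated ellipsoids show that a choice of position is necessary. The range of $p$ cannot be extended beyond $2$ either. If $p>2$, then almost Euclidean subspaces of $\ell_p^n$ have dimension $O_p(n^{2/p})$ \cite{FLM77}. By Milman's form of Dvoretzky's theorem, in every position of $B_p^n$ the ratio of the shortest chord to the average chord is then $O_p(n^{1/p-1/2})$.

\subsection*{2} Numerically, $\max_{\lambda>0}\lambda(\E e^{-\lambda|g|})^2=0.274\ldots$ This gives $\mathsf m_1(4,2)=0.94\ldots$, while the planar section of $B_1^4$ exhibited in \cite[Section~4]{Esk18} has area $0.97\ldots$ It also shows that the coordinate sections of $B_1^{2k}$ of dimension $k$ exceed the minimal ones by a factor of order $(1.45\ldots)^k$.

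Corollary \ref{cor:lp} finds subspaces within a constant factor of the minimum only by averaging. It would be interesting to have explicit ones, and to remove the remaining factor.

\begin{question}
Let $p\in(0,2)$ and let $E_n$ be an eigenspace of a symmetric conference matrix of order $n$. Is $|B_p^n\cap E_n|$ asymptotic, as $n\to\infty$, to the minimal volume of an $n/2$-dimensional section of $B_p^n$?
\end{question}

\subsection*{3} Let $X$ be an $m$-dimensional subspace of $L_p$, in the position given by Lemma \ref{lem:position}(a) for $c=k/n$. The measure $\nu_0$ of $\ell_p^n(X)$ is a product of copies of that of $X$, so its covariance is also $(1-c)I$. Hence \eqref{eq:sandwich} applies to all $km$-dimensional sections of $B_p^n(X)$. In particular, it bounds from below the sections by the block subspaces $E\otimes\R^m$, $E\in G_{n,k}$, whereas \cite{Esk18} treats $k=n-1$.

\subsection*{4} The proof of Theorem \ref{thm:proj} uses the product structure of $\ell_q^n$. For a general quotient of $L_q$, the natural weight is $1/w$, which is log-submodular, so the proof of Lemma \ref{lem:jensen} does not apply. Moreover, our constant $q/2$ says nothing about the cube.

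\begin{question}
Does every zonoid in $\R^n$ have, for each $k$, a linear image whose $k$-dimensional projections all have volume at most a universal constant times their average? Is this true for the cube in its standard position?
\end{question}

\end{document}
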